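\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\tarrow}{\Longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nzero}{\mathbb N_0}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Collision rank and good groups, without grope splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Krushkal's theorem that every group of finite collision rank is good. It uses no grope splitting. Double points are tubed, one at a time, into transverse gropes, and a commutator calculation in a $4$-ball then produces the required disk. We also compute the collision rank of Krushkal's Sturmian groups, completing the construction of good groups that are not subexponentially amenable.
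\end{abstract}
\maketitle

\section{Introduction}

Topological surgery and the $s$-cobordism theorem for $4$-manifolds depend on Freedman's disk embedding theorem \cite{F0,FQ}, which is available when the fundamental group is \emph{good}. Elementary amenable groups are good \cite{F1}. By \cite{FT,KQ}, so is every group in the class $\SG$ generated from groups of subexponential growth by subgroups, quotients, extensions and direct limits. Krushkal \cite{K1} found the first good groups beyond $\SG$ by proving the following two results.

\begin{theorem}\label{thm:main}
If the collision rank $\crk(\pi)$ of a group $\pi$ is finite, then $\pi$ is good.
\end{theorem}

\begin{theorem}\label{thm:sturmian}
Suppose the irrational number $\alpha\in(0,1)$ has unbounded partial quotients. Let $G_\alpha$ be the commutator subgroup of the topological full group of the Sturmian subshift of slope $\alpha$. Then $G_\alpha$ is an infinite, finitely generated, simple, amenable group outside $\SG$, and $\crk(G_\alpha)=2$.
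\end{theorem}

Krushkal has since proved that all amenable groups are good \cite{K2}; we do not reprove that result. Both \cite{K1} and \cite{K2} take their geometric step from Krushkal--Quinn \cite[Sections 2 and 4]{KQ}. There a capped grope is split into dyadic branches, split again until its intersection pattern is uniform to a large distance, and split further to exclude certain intersections. The branches are then eliminated by pushing the base surface along paths in this pattern.

Our proof of Theorem~\ref{thm:main} uses none of these steps, and never has to locate a path in the grope. It repeats a single move: tube one sheet of a double point into the transverse grope of the other. Each move leaves a small cap, called a marker, which meets the base once and records a group element. Always tubing the deeper sheet arranges the markers into tall trees. The attaching curve is then a product of iterated commutators, one for each tree. A collision in a tree gives two meridians which finger moves may be used to commute, and this kills the commutator. In rank one the argument also reproves the subexponential theorem of \cite{FT,KQ}.

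The tools are classical. The tubing is an iterate of the lollipop move of Freedman--Teichner \cite{FT}. The plan of enlarging a grope and then applying link homotopy is also theirs, as is the device of making lollipops in order at decreasing scales \cite[Appendix]{KQ}. The commutator calculation is of the kind used for the Milnor group \cite{Mi} and the Grope Lemma \cite{FL,KT}, and is combined with Casson's finger moves \cite{C}. The new ingredient is the induction in Lemma~\ref{lem:tubing}. It is short because a tubed surface may keep its other double points, and because only one sheet of each double point has to become deep.

For Theorem~\ref{thm:sturmian} we claim no new idea. We give the periodic block argument of \cite{K1} in full, with a shorter count. As there, the assertions other than the value of the rank are earlier results of Matui, Juschenko--Monod and Grigorchuk--Medynets.

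Section~\ref{sec:collision} recalls collision rank, and Section~\ref{sec:topology} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:sturmian} is the subject of Sections~\ref{sec:dynamics} and~\ref{sec:examples}.

\section{Collision rank}\label{sec:collision}

The definitions in this section are those of \cite{K1}. A \emph{label set} in a group $\pi$ is a finite set $A$ with $1\in A=A^{-1}$. In the rooted tree $T_h$ the root has three children, every other vertex at distance less than $h$ from the root has two, and the $3\cdot2^{h-1}$ vertices at distance $h$ have none. Vertices are \emph{incomparable} if neither is equal to or descended from the other. If the edges from the root to $v$ are labeled $a_1,\ldots,a_k\in\pi$, put $p(v)=a_k\cdots a_1$.

\begin{definition}
For label sets $A$ and $B$, the relation $A\tarrow B$ holds if, for some $h\geq1$, each $A$-labeling of the edges of $T_h$ has incomparable vertices $v,w$ with $p(v)p(w)^{-1}\in B$. The \emph{collision rank} $\crk(\pi)$ is the infimum of those $r\geq0$ for which every label set $A_0$ begins a chain $A_0\tarrow A_1\tarrow\cdots\tarrow A_r=\{1\}$.
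\end{definition}

Call $g,g'\in\pi$ \emph{$A$-close} if $g^{-1}g'\in A$.

\begin{remark}\label{rem:close}
Let $T_h$ witness $A\tarrow B$. If a map $f$ from the vertices of $T_h$ to $\pi$ takes neighbors to $A$-close elements, then it takes some two incomparable vertices to $B$-close elements. Indeed, label the edge from $u$ to its child $v$ by $f(v)^{-1}f(u)$. Then $p(v)p(w)^{-1}=f(v)^{-1}f(w)$ for all $v,w$.
\end{remark}

\section{Application to 4-manifold topology}\label{sec:topology}

\subsection{Conventions}
Our gropes are capped and disk-like, but need not be symmetric. Thus a \emph{grope} is a finite complex consisting of a connected oriented surface with one boundary circle, its \emph{base}, and of a grope attached along each curve of a standard symplectic basis. Surfaces other than the base are \emph{upper}, and upper disks are \emph{caps}. Two surfaces attached along intersecting basis curves are \emph{dual}. Each grope carries its standard framed thickening, a $4$-ball. An \emph{immersed} union of gropes is obtained by plumbing these thickenings away from the attaching curves. We allow double points on all surfaces. The immersion is \emph{proper} if they occur only between caps.

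A group $\pi$ is \emph{good} if the following holds \cite{FT,PRT}. Whenever $W$ is the thickening of a properly immersed grope of height $3/2$ and $\phi\colon\pi_1W\to\pi$ is a homomorphism, the framed attaching circle bounds a framed immersed disk in $W$ whose double point loops lie in $\ker\phi$.

We use three standard facts. None of them involves $\phi$.
\begin{itemize}
\item \emph{Height raising} \cite[\S2.7]{FQ}, \cite[Lemma 3.7]{CP}. Such a $W$ contains a properly immersed grope of any given height, with the same framed attaching circle.
\item \emph{Pushing down} \cite[\S2.5]{FQ}. A point where a sheet meets an upper surface $S$ can be traded, by a finger move of that sheet, for two points where it meets the surface below $S$.
\item \emph{Finger moves} \cite[Lecture I]{C}. Let $\mu,\mu'$ be any based meridians of components $\Delta,\Delta'$ of an immersed surface in a $4$-manifold. A suitable finger move of $\Delta$ through $\Delta'$ adds the relation $[\mu,\mu']=1$ to the fundamental group of the complement.
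\end{itemize}

If two surfaces each meet a surface $S$, we may \emph{tube} one into the other along an arc in $S$, removing both intersection points. A symplectic basis does not separate $S$, so we take the arc to miss the attaching curves and all other double points. A thin tube then meets nothing, and the sum of framed surfaces is framed.

Fix $W$ and $\phi$, and let $\widetilde W$ be the associated cover, possibly disconnected, with deck group $\pi$. All moves are made in $W$ and lifted to $\widetilde W$. A grope is contractible, so it lifts. Choose one lift, and give the base of its translate by $g$ the \emph{position} $g$. Positions are kept when a grope is replaced by a grope or disk with the same attaching circle. We say that the double points of a union of gropes \emph{lie in $A$} if any two lifts that meet have bases with $A$-close positions. Our goal is a framed disk whose double points lie in $\{1\}$.

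\subsection{Markers, transverse gropes and selections}\label{sec:transverse}
A \emph{marker} is a cap which is a small normal disk to a base, and so has exactly one double point. The position of a lifted marker is that of the lifted base it meets.

Let $S$ be an upper surface. List the surfaces from $S$ down to the base as $S=R_0,R_1,\ldots,R_n$, and let $H_i$ be the subgrope attached to $R_i$ dually to $R_{i-1}$. Let $\Theta_i$ be the normal circle bundle of $R_i$ over a parallel of $\partial H_i$. This torus meets the grope in one point, on $R_{i-1}$. Its two standard curves bound a parallel copy $H_i'$ of $H_i$ and a normal disk $M_i$ to $R_i$. Together these form a framed grope with closed base, the tight transverse grope of \cite[\S1.4]{KQ}. For each $i<n$, tube $M_i$ into $\Theta_{i+1}$ along $R_i$. We obtain a framed grope $S^t$ with base $\Theta_1$. With brackets denoting dual pairs, its shape is
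\begin{equation}\label{eq:shape}
 [H_1',[H_2',\ldots,[H_n',M_n]\ldots]].
\end{equation}
Before plumbing, $S^t$ is embedded and meets the grope in just two points: $\Theta_1$ meets $S$, and the marker $M_n$ meets the base. The tori, normal disks and tubes avoid the plumbings. So \emph{every other new double point lies on some $H_i'$ and is parallel to an old double point.}

\begin{definition}
Start with a dual pair of surfaces attached to a base. Any number of times, replace a member of the set by a dual pair attached to that member. The resulting set of upper surfaces is a \emph{selection} if each of its members has a double point.
\end{definition}

For example, a selection in a properly immersed grope of height $2$ consists of four caps.

\subsection{One collision stage}
Two lemmas realize a relation $A\tarrow B$ geometrically.

\begin{lemma}[Tubing]\label{lem:tubing}
Suppose $A\tarrow B$. Let $K$ be a properly immersed finite union of gropes of height $2$ whose double points lie in $A$. Its thickening contains an immersed union of gropes with the same bases, such that
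\begin{enumerate}
\item[(i)] every double point is between an upper surface and a base;
\item[(ii)] every lifted selection contains two markers with $B$-close positions.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an upper surface \emph{active} if it has a double point and is not a marker. Each active surface will have an integer \emph{depth}, and its lifts will have equivariant positions in $\pi$. At the start the active surfaces are caps. Give each of them depth $1$ and the position of the base below it. We maintain two conditions in $\widetilde W$.
\begin{enumerate}
\item[(a)] Every double point not on a marker is between active surfaces with $A$-close positions.
\item[(b)] Every selection, together with its base, is the vertex set of a tree rooted at the base. Active surfaces have valence one, and the other vertices have valence four. Neighbors have $A$-close positions, and equal positions if one of them is active. The distance from the root to an active surface is at least its depth.
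\end{enumerate}
Both hold at the start, each tree being a star with four edges.

\emph{The move.} Define the depth of a double point between active surfaces to be the \emph{larger} of their two depths. Choose such a point of least depth $d$. Let its sheets lie on $Y$ and $S$, where $Y$ has depth $d$; possibly $Y=S$. Construct $S^t$, and then remove the chosen point by tubing $Y$ into $S^t$ along $S$. Thus $Y$ gains a handle and keeps its other double points. Each lifted parallel copy takes the position of the surface to which it is parallel, and all new active surfaces get depth $d+1$.

The description of the new double points in Section~\ref{sec:transverse} shows that (a) persists. It also shows that an old surface without double points acquires none. So a selection which does not use the new handle is an old selection. By \eqref{eq:shape}, one which does use it has the form
\[
 (\sigma\setminus\{Y\})\ \cup\ (\tau\setminus\{S\})'\ \cup\ \{M_n\}.
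\]
Here $Y$ and $S$ denote lifts meeting over the chosen point, $\sigma\ni Y$ and $\tau\ni S$ are old selections, and the prime denotes parallel copies.

In the tree of $\tau$, replace the base by $M_n$ and the members of $\tau\setminus\{S\}$ by their copies. This changes no position. Now delete $Y$ and $S$ from their trees, and join their former neighbors by an edge. The ends of this edge have the positions of $Y$ and $S$, which are $A$-close by (a). The neighbor of $S$ has taken the place of $Y$, so the new active surfaces are at distance at least $d+1$ from the root. Hence (b) persists.

\emph{Termination.} The move removes one of the finitely many double points of depth $d$ in $W$. Every double point it creates between active surfaces involves a new surface, and so has depth greater than $d$. Let $T_h$ witness $A\tarrow B$. After finitely many moves, every double point between active surfaces has a sheet of depth greater than $h$.

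At each such point, push this sheet down off the other one, all the way to a base. This gives (i). The markers are untouched, and the only other upper surfaces left with double points are active ones of depth greater than $h$. So each remaining selection has a tree as in (b) in which all vertices within distance $h$ of the root have valence four. This tree contains a copy of $T_h$ whose non-root vertices are markers. Remark~\ref{rem:close} gives two incomparable vertices with $B$-close positions. Neither is the root, which proves (ii).
\end{proof}

\begin{lemma}[Finger moves]\label{lem:finger}
If an immersed finite union of gropes satisfies {\rm(i)} and {\rm(ii)}, then its framed attaching circles bound framed immersed disks in its thickening whose double points lie in $B$.
\end{lemma}

\begin{proof}
Consider a dual pair of curves on a base, and a punctured torus neighborhood $Z$ of the pair which misses the double points. By (i), $Z$ and the two subgropes attached to it form an embedded grope. Its thickening is a $4$-ball $U$ with $\partial Z\subset\partial U$, and the balls for different pairs are disjoint. Apart from $Z$, the bases meet $U$ in disjoint disks $\Delta_j$, one at each double point. Put $\Gamma=\pi_1(U\setminus\bigcup_j\Delta_j)$.

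For a surface $S$ of the embedded grope, let $L_S$ be the normal closure of $\partial S$ in $\Gamma$. Let $N_S$ be the normal closure of the meridians of those $\Delta_j$ which meet $S$. The surface $S$, punctured at these disks, shows that
\[
 L_S\subseteq N_S\cdot\prod[L_{S'},L_{S''}],
\]
where the product is over the dual pairs $S',S''$ attached to $S$. Start with $S=Z$ and substitute repeatedly. Commutators of normal subgroups distribute over products, and $N_S$ is trivial when $S$ has no double point. Therefore
\[
 L_Z\subseteq\prod_\sigma\Gamma_\sigma,
\]
where $\sigma$ runs over the selections above $Z$, and $\Gamma_\sigma$ is an iterated commutator of the subgroups $N_S$, $S\in\sigma$. Since $[P,Q]\subseteq P\cap Q$ for normal subgroups, $\Gamma_\sigma\subseteq[N_M,N_{M'}]$ for any two distinct members $M,M'$ of $\sigma$. Take these to be the markers provided by (ii).

It follows that $\partial Z$ is a product of finitely many commutators $[\mu,\mu']^{\pm1}$, where $\mu,\mu'$ are meridians of two disks which, in a lift of $U$, belong to bases with $B$-close positions. Make the corresponding finger moves in $U$. The double points they create lie in $B$. Now $\partial Z$ is null-homotopic in the complement of the $\Delta_j$ in $U$, so it bounds an immersed disk there. Replace $Z$ by this disk. Its double points lie in $\{1\}$, because $U$ is simply connected.

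Doing this in every ball $U$ turns the bases into immersed disks whose double points lie in $B$. It remains to frame them. The plumbed thickening is homotopy equivalent to a graph, so each disk is homotopic rel boundary to the framed disk obtained by contracting its grope. Its framing is therefore off by an even number. Interior twists \cite[\S1.3]{FQ} correct this, and add only double points lying in $\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\crk(\pi)$. If $r=0$ then $\pi$ is trivial, and contracting the grope suffices. Otherwise raise the height to $2r$, choose a label set $A_0$ in which the double points lie, and choose a chain $A_0\tarrow\cdots\tarrow A_r=\{1\}$.

Suppose we have a properly immersed grope of height $2(r-i)>0$ with double points in $A_i$. Its top two stages and caps form a union $K$ of gropes of height $2$. Give each of their lifted bases the position of the original base below it. Lemmas~\ref{lem:tubing} and~\ref{lem:finger} replace $K$ by framed disks in its thickening, with double points in $A_{i+1}$. Their interiors miss the lower stages, so they are the caps of a properly immersed grope of height $2(r-i-1)$. After $r$ steps we have a framed disk whose double points lie in $\{1\}$.
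\end{proof}

\section{Subshifts and topological full groups}\label{sec:dynamics}

Let $(X,T)$ be an infinite minimal subshift over a finite alphabet. Its \emph{topological full group} $[[T]]$ consists of the homeomorphisms $g(z)=T^{c_g(z)}z$ with $c_g\colon X\to\Z$ continuous. For $x\in X$, identify $T^nx$ with $n$. Then $[[T]]$ acts on $\Z$ by $g(n)=n+c_g(T^nx)$, and the action is faithful since the orbit is dense.

The next proposition is due to Krushkal \cite{K1}. The last paragraph of its proof is the known local finiteness of half-orbit stabilizers; see \cite{P} and \cite[Section 4]{JM}.

\begin{proposition}\label{prop:periodic}
Suppose that for every $e\geq1$ there are $q\geq1$ and $x\in X$ such that $x$ is $q$-periodic on $[-eq,eq]$. Then $\crk(G)\leq2$ for every $G\leq[[T]]$.
\end{proposition}

\begin{proof}
Let $A\subseteq G$ be a label set. Choose an integer $D\geq1$ so that, for each $a\in A$, the value $c_a(z)$ lies in $[-D,D]$ and depends only on $z_{-D},\ldots,z_D$. The same then holds for each $g\in A^h$, with $Dh$ in place of $D$. Choose $k\geq1$ with $2Dk+1<2^k$, and take $q$ and $x$ for $e=2Dk$. Put $h=kq$ and $R=Dh$, so that $x$ is $q$-periodic on $[-2R,2R]$.

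Let $g\in A^h$. The displacement $g(n)-n$ is at most $R$ in absolute value, and is $q$-periodic on $[-R,R]$. Outside this interval, $g(n)\geq0$ exactly when $n\geq0$. Inside it, write $n=s+jq$ with $0\leq s<q$. Then $g(n)=g(s)+jq$, which is nonnegative exactly when $\lfloor g(s)/q\rfloor\geq-j$. So the preimage of $\Nzero=\{0,1,\ldots\}$ under $g$ is determined by the $q$ integers $\lfloor g(s)/q\rfloor\in[-Dk,Dk]$. It has at most
\[
 (2Dk+1)^q<2^h
\]
possible values. In any $A$-labeling of $T_h$, two leaves $v,w$ therefore have $p(v)^{-1}\Nzero=p(w)^{-1}\Nzero$. This proves
\[
 A\tarrow C:=\{g\in A^{2h}: g(\Nzero)=\Nzero\}.
\]

Whether all elements of $C$ preserve $m+\Nzero$ depends only on the block of $x$ of radius $4R$ about $m$. By minimality, the block about $0$ recurs with bounded gaps. So $C$ preserves each interval of a partition of $\Z$ into intervals of bounded length. Up to translation there are finitely many ways for $C$ to act on such an interval, so $\langle C\rangle$ embeds in a finite product of finite symmetric groups. Any tree $T_l$ with more than $|\langle C\rangle|$ leaves now witnesses $C\tarrow\{1\}$.
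\end{proof}

\section{Sturmian examples}\label{sec:examples}

The Sturmian subshift $(X_\alpha,T_\alpha)$ is the closure of the set of sequences
\[
 x_n=\lfloor(n+1)\alpha+\theta\rfloor-\lfloor n\alpha+\theta\rfloor,\qquad\theta\in\mathbb R.
\]
For irrational $\alpha$ it is infinite and minimal \cite[Chapter 2]{L}. We have $G_\alpha=[[T_\alpha]]'$.

\begin{proof}[Proof of Theorem~\ref{thm:sturmian}]
For any infinite minimal subshift, $[[T]]'$ is simple and finitely generated \cite[Theorems 4.9 and 5.4]{M1}, amenable \cite[Theorem A]{JM}, and not in $\SG$ \cite[Proposition 2.4]{GM}. It contains the lamplighter group \cite[Theorem 2.4]{M2}, so it is infinite and contains a free monoid on three generators. Label the edges from each vertex of $T_h$ to its children by distinct generators. All the products $p(v)$ are then distinct, so $\crk(G_\alpha)\geq2$.

For the upper bound, given $e$, choose a partial quotient $a\geq2e+2$ of $\alpha$. The preceding convergent $m/q$ satisfies $|\alpha-m/q|<1/(aq^2)$. With $\theta=1/(2q)$ we get $\lfloor n\alpha+\theta\rfloor=\lfloor nm/q\rfloor$ for $|n|\leq aq/2$. The corresponding sequence is $q$-periodic on $[-eq,eq]$, and Proposition~\ref{prop:periodic} gives $\crk(G_\alpha)\leq2$.
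\end{proof}

\begin{remark}
These good groups fall into continuum many isomorphism classes. Indeed, $G_\alpha$ determines $X_\alpha$ up to flip conjugacy \cite[Theorem 5.13]{BM}. A flip conjugacy class contains only countably many binary subshifts, since there are countably many block codes. Finally, $X_\alpha$ determines $\alpha$ as the frequency of the letter $1$.
\end{remark}

\end{document}
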